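\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Universal $0$-cycles and parity of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Voisin's theorem that a smooth projective threefold with representable $\CH_0$-group need not have a universal $0$-cycle. The example is the product of $\PP^1$ with an explicit bielliptic surface defined over $\QQ$. The obstruction is the parity of the valuation of one rational function.
\end{abstract}

\section{Introduction}

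For a smooth projective complex variety $X$ of dimension $n$, we denote by
$$a_X:\CH_0(X)_{\rm hom}\rightarrow \Alb(X)$$
the Abel-Jacobi map on $0$-cycles of degree $0$. It is always surjective, and $\CH_0(X)$ is called representable when it is also injective. The next notion is due to Voisin (see \cite[Definition 1.1]{voisin}).

\begin{Defi}
A cycle $\Gamma\in\CH^n(\Alb(X)\times X)$ is a universal $0$-cycle if $a_X(\Gamma_*(\{t\}-\{0\}))=t$ for all $t\in\Alb(X)$.
\end{Defi}

Curves have both a representable $\CH_0$-group and a universal $0$-cycle. Colliot-Th\'el\`ene raised in \cite{CT} the problem of comparing the two properties.

\begin{question}\label{question}
Can a variety with representable $\CH_0$-group fail to have a universal $0$-cycle?
\end{question}

Our aim is to give a short proof of the answer found in \cite[Theorem 1.4]{voisin}.

\begin{theo}[Voisin]\label{main}
Some smooth projective complex threefold has a representable $\CH_0$-group and no universal $0$-cycle.
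\end{theo}

Voisin's threefold is a quotient of the product of a $K3$ surface and a very general elliptic curve. Representability is deduced there from Roitman's torsion theorem and from Bloch's conjecture for Enriques surfaces \cite{BKL}. A universal $0$-cycle is excluded by a result of Benoist and Ottem \cite{BO}. To prove that result, one spreads cycles out over a family of elliptic curves, and concludes either by degeneration or, as in \cite[Proposition 3.5]{voisin}, by Mumford's theorem and the canonical bundle formula. Alexandrou \cite{alex} later obtained examples of dimension $2$, namely very general bielliptic surfaces with group $(\mathbb{Z}/2)^2$. His proof constructs a semistable degeneration of the surface and specializes correspondences in \'etale cohomology.

We use none of these results, and no family of varieties. We only need basic properties of Jacobians of curves and of complete valued fields. The example can be written down as follows. Consider the curves
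\begin{equation}\label{eqEB}
E:\ y^2=x(x-1)(x-\lambda),\qquad B=\{Z^2=U^4+T^4\}\subset\PP(1,1,2),
\end{equation}
where $\lambda\neq0,1$, and let $A$ be the smooth projective curve with function field $\CC(E)(\alpha,\beta)$, where $\alpha^2=x$ and $\beta^2=x-\lambda$. An element $(\epsilon,\eta)$ of $G:=\{\pm1\}^2$ acts on $A$ and $B$ by
$$(\alpha,\beta)\mapsto(\epsilon\alpha,\eta\beta),\qquad (U:T:Z)\mapsto(\epsilon U:T:\eta Z).$$
We set $S:=(A\times B)/G$. Theorem \ref{main} is the case $n=3$ of the following statement.

\begin{theo}\label{explicit}
Let $\lambda=3$. For every $n\geq2$, the variety $S\times\PP^{n-2}$ is smooth and projective, has a representable $\CH_0$-group, and has no universal $0$-cycle.
\end{theo}

A universal $0$-cycle would express the function $x$, up to a square, as a product of norms of its pull-backs to curves mapping to $S$. The equations of $S$ force all these pull-backs to have even valuation, for any valuation which is $3$-adic on the constants. On $E$ itself, there is such a valuation for which $x$ is not even.

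Several ideas come from earlier work. The choice of this type of bielliptic surface is Alexandrou's. Testing the transposed cycle against a double cover of $E$ is Voisin's idea, and formula (\ref{eqnorm}) below is a function field version of her argument. Our valuation takes the place of the nodal degeneration of the Legendre curve in \cite{BO}, a method close to one of Gabber \cite{gabber} (see \cite{CTprod}). Reduction modulo a prime is also used in \cite[Section 2]{BO}, following Hassett and Tschinkel, to get examples over $\QQ$. Finally, parity computations like that of Lemma \ref{leparity} are classical in $2$-descent; compare \cite{CSS}. Our contribution is to observe that such a computation can replace the geometric degeneration arguments altogether.

Section \ref{seccrit} establishes the obstruction, and Section \ref{secex} applies it to $S$. In Section \ref{secK3}, which is not needed for the theorems above, we check that it also applies to Voisin's original threefolds.

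\section{An obstruction to universal $0$-cycles}\label{seccrit}

Valuations are nonarchimedean, real valued and written additively, with $w(0)=+\infty$. Given a valued field $(L,w)$, we say that $f\in L^*$ is {\it even} if $w(f)\in 2w(L^*)$. The even elements form a subgroup of $L^*$ which contains the squares and the elements of valuation $0$. Completion does not change the value group. For a complete valued field $(F,v)$, we use two standard facts \cite[II, (4.6) and (4.8)]{neukirch}.

\begin{enumerate}
\item[(a)] (Hensel's lemma.) If $v(2)=0$ and $v(f)>0$, then $1-f$ is a square in $F$.
\item[(b)] If $M/F$ is a finite extension, then $f\mapsto v(N_{M/F}f)/[M:F]$ is a valuation on $M$ extending $v$.
\end{enumerate}

From now on, we fix a valuation $v$ on $\CC$ and a number $\lambda\in\CC$ such that
\begin{equation}\label{eqv}
v(\CC^*)=\QQ,\qquad v(2)=0,\qquad v(\lambda)=1.
\end{equation}
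One can take $\lambda=3$. Indeed, $\CC$ and $\overline{\QQ}_3$ are algebraically closed fields of characteristic $0$ with the cardinality of the continuum. They are therefore isomorphic, and we transport the $3$-adic valuation to $\CC$.

Let $E$ be the elliptic curve in (\ref{eqEB}), with origin $O$ at infinity. We identify $E$ with its Jacobian $J(E)$. With $P_0=(0,0)$ and $P_\lambda=(\lambda,0)$, we have
\begin{equation}\label{eqdiv}
{\rm div}(x)=2(P_0-O),\qquad {\rm div}(x-\lambda)=2(P_\lambda-O).
\end{equation}

\begin{prop}\label{criterion}
Let $X$ be a smooth projective variety and let $\phi:X\rightarrow E$ be a morphism inducing an isomorphism $\Alb(X)\cong E$. Assume the following.
\begin{enumerate}
\item[$(*)$] If $C$ is a smooth connected projective curve and $h:C\rightarrow E$ is a nonconstant morphism which factors through $\phi$, then $h^*x$ is even for every valuation on $\CC(C)$ extending $v$.
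\end{enumerate}
Then $X$ has no universal $0$-cycle.
\end{prop}

\begin{proof}
Suppose that $\Gamma\in\CH_1(E\times X)$ is a universal $0$-cycle, so that $\phi_*\circ\Gamma_*$ is the identity of $J(E)$. Normalizing the components of $\Gamma$, we write
$$\Gamma=\sum_i n_i(\pi_i,g_i)_*[C_i],\qquad \pi_i:C_i\rightarrow E,\quad g_i:C_i\rightarrow X,$$
and we set $h_i:=\phi\circ g_i$. The components for which $\pi_i$ or $h_i$ is constant contribute zero to $\phi_*\circ\Gamma_*$ on $J(E)$, and we discard them. Then $\sum n_ih_{i*}\pi_i^*={\rm Id}_{J(E)}$. Push-forward and pull-back by a finite morphism of curves are dual homomorphisms of Jacobians, so we also have $\sum n_i\pi_{i*}h_i^*={\rm Id}_{J(E)}$. In particular,
$$\sum_i n_i\pi_{i*}h_i^*(P_0-O)=P_0-O+{\rm div}(f)$$
for some $f\in\CC(E)^*$. We multiply this equality of divisors by $2$ and use (\ref{eqdiv}). After rescaling $f$ by a constant, we get
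\begin{equation}\label{eqnorm}
\prod_i N_i(h_i^*x)^{n_i}=xf^2,
\end{equation}
where $N_i:\CC(C_i)^*\rightarrow\CC(E)^*$ is the norm along $\pi_i$.

Next we embed $\CC(E)$ in a complete field where $x$ is not even. Choose an irrational number $r$ with $0<r<1$, and extend $v$ to $\CC(x)$ by the Gauss formula
$$v\Big(\sum_k c_kx^k\Big)=\min_k\,(v(c_k)+kr).$$
Let $F$ be the completion. Its value group is $\QQ\oplus\mathbb{Z}r$ and $v(x)=r$, so $x$ is not even in $F$. As $x$ and $\lambda/x$ have positive valuation, (a) shows that
$$x(x-1)(x-\lambda)=-x^2(1-x)(1-\lambda/x)$$
is a square in $F$. Hence $\CC(E)$ embeds in $F$ over $\CC(x)$.

To contradict (\ref{eqnorm}), it now suffices to show that each $N_i(h_i^*x)$ is even in $F$. Fix $i$, put $\xi:=h_i^*x$, and view $\CC(C_i)$ as an extension of $\CC(E)$ via $\pi_i$. Then $\CC(C_i)\otimes_{\CC(E)}F$ is a product of finite field extensions $M_j$ of $F$, and
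$$N_i(\xi)=\prod_jN_{M_j/F}(\xi).$$
The valuation $w_j$ on $M_j$ given by (b) restricts to a valuation on $\CC(C_i)$ which is equal to $v$ on $\CC$. By $(*)$, we have $w_j(\xi)=2w_j(\xi_j)$ for some $\xi_j\in\CC(C_i)^*$. This means that $v(N_{M_j/F}\,\xi)=2v(N_{M_j/F}\,\xi_j)$. Every factor of the product is thus even, as required.
\end{proof}

\section{An explicit example for Question \ref{question}}\label{secex}

Let $A$, $B$, $G$ and $S$ be as in the introduction, with $\lambda$ as in (\ref{eqv}). The classes of $P_0-O$ and $P_\lambda-O$ form a basis of the $2$-torsion of $J(E)$. By (\ref{eqdiv}), $A\rightarrow E$ is therefore an \'etale Galois cover with group $G$. So $A$ has genus $1$, and $G$ acts on it freely, hence by translations. The curve $B$ is the smooth double cover of $\PP^1$ branched along $U^4+T^4=0$. It follows that $S$ is a smooth projective surface. We denote by
$$q:A\times B\rightarrow S,\qquad \phi:S\rightarrow A/G=E$$
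the natural maps. The fibers of $\phi$ are the curves $q(\{a\}\times B)$.

The first lemma is well known (see \cite{BKL}); we include a direct proof.

\begin{lemm}\label{lechow}
The group $\CH_0(S)$ is representable, and $\phi$ induces an isomorphism $\Alb(S)\cong E$.
\end{lemm}

\begin{proof}
Consider the $G$-invariant bilinear map
$$\CH_0(A)\times\CH_0(B)\rightarrow\CH_0(S),\qquad\langle d,e\rangle:=q_*(d\times e).$$
The element $\sigma=(1,-1)$ of $G$ acts as $-1$ on $J(B)$, because $B/\sigma=\PP^1$. On $A$ it is a translation of order $2$, so $2\{\sigma a\}=2\{a\}$ in $\CH_0(A)$ for all $a\in A$. For $e\in J(B)$, we thus have
$$\langle2\{a\},e\rangle=\langle2\{\sigma a\},\sigma_*e\rangle=-\langle2\{a\},e\rangle,$$
that is, $\langle\{a\},4e\rangle=0$. As $J(B)$ is divisible, $\langle\{a\},J(B)\rangle=0$. In other words, any two points in a fiber of $\phi$ are rationally equivalent in $S$.

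Fix $b\in B$. It follows that every $z\in\CH_0(S)_{\rm hom}$ has the form $\langle d,\{b\}\rangle$ with $d\in J(A)$. Since $A$ has genus $1$, $d$ is a difference of two points, hence so is $z$. If $\phi_*z=0$, these two points of $S$ lie in the same fiber, so $z=0$. The composite map
$$\phi_*:\CH_0(S)_{\rm hom}\stackrel{a_S}{\longrightarrow}\Alb(S)\longrightarrow E$$
is therefore injective. Both arrows are surjective, so both are isomorphisms.
\end{proof}

\begin{lemm}\label{leparity}
The morphism $\phi:S\rightarrow E$ satisfies $(*)$.
\end{lemm}

\begin{proof}
Let $C\rightarrow S$ be a morphism such that $h:C\rightarrow E$ is nonconstant, and let $w$ be a valuation on $L:=\CC(C)$ extending $v$. We write $x,y$ for $h^*x,h^*y$. On the open set of $A\times B$ where $x\neq0,\lambda,\infty$, the morphism
$$(u:t:z):=(U/\alpha:T:Z/\beta)$$
to $\PP(1,1,2)\setminus\{(0:0:1)\}$ is $G$-invariant, so it descends to the corresponding open set of $S$. We evaluate it at the generic point of $C$, normalizing $u$ or $t$ to be $1$. By the equation of $B$, this gives $u,t,z\in L$ such that
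\begin{equation}\label{eqS}
(x-\lambda)z^2=(xu^2)^2+(t^2)^2,\qquad (u,t)\neq(0,0).
\end{equation}

Suppose that $x$ is not even. Then $w(xu^2)\neq w(t^2)$, so the right hand side of (\ref{eqS}) has valuation $2\min(w(xu^2),w(t^2))$. It is thus nonzero and even, and so $x-\lambda$ is even. Note also that $w(x)\neq0$.

If $w(x)<0$, then $w(x)=w(x-\lambda)$, so $x$ is even. If $w(x)>0$, then $w(x-1)=0$, and the equation of $E$ gives $w(x)=2w(y)-w(x-\lambda)$, so $x$ is again even. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorems \ref{explicit} and \ref{main}]
Take $\lambda=3$ and $X=S\times\PP^{n-2}$. The projection $X\rightarrow S$ induces isomorphisms on $\CH_0$ and on Albanese varieties. By Lemma \ref{lechow}, $\CH_0(X)$ is representable and $X\rightarrow E$ induces an isomorphism $\Alb(X)\cong E$. Since $X\rightarrow E$ factors through $S$, it satisfies $(*)$ by Lemma \ref{leparity}. Proposition \ref{criterion} shows that $X$ has no universal $0$-cycle.
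\end{proof}

\subsection{On Voisin's threefolds}\label{secK3}

Proposition \ref{criterion} also gives \cite[Theorem 3.2]{voisin}, without appeal to \cite{BO}. Let $E'\rightarrow E$ be the \'etale double cover defined by $\sqrt{x}$. Its involution is a translation of order $2$.

\begin{prop}[Voisin]
Let $\Sigma$ be any complex Enriques surface, with $K3$ cover $\Sigma'\rightarrow\Sigma$. For a suitable $\lambda$, the quotient $X$ of $E'\times\Sigma'$ by the diagonal involution has no universal $0$-cycle.
\end{prop}

\begin{proof}
The cover $\Sigma'\rightarrow\Sigma$ has a model $\Sigma'_k\rightarrow\Sigma_k$ over a countable algebraically closed field $k\subset\CC$. The field of Puiseux series over $k$ is algebraically closed and has the cardinality of the continuum, so it is $k$-isomorphic to $\CC$. We can therefore choose $v$ and $\lambda$ satisfying (\ref{eqv}), with $v$ trivial on $k$.

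The morphism $X\rightarrow E$ is smooth with connected and simply connected fibers, so it induces an isomorphism $\Alb(X)\cong E$. To check $(*)$, consider a curve $C\rightarrow X$ with $h:C\rightarrow E$ nonconstant, and a valuation on $L=\CC(C)$ extending $v$. Its valuation ring $R$ contains $k$, so the map ${\rm Spec}\,L\rightarrow\Sigma_k$ extends to ${\rm Spec}\,R$ by properness. The pull-back of $\Sigma'_k$ to the local ring $R$ is an \'etale double cover, hence is defined by the square root of a unit $\rho\in R^*$. On the other hand, the covers $E'\rightarrow E$ and $\Sigma'\rightarrow\Sigma$ have the same pull-back to $X$, namely $E'\times\Sigma'$. Thus $h^*x\in\rho L^{*2}$, and $h^*x$ is even. Proposition \ref{criterion} applies.
\end{proof}

\end{document}
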